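# Measure data for the critical Keller–Segel equation: uniqueness, sharp smoothing and stability in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lisini and Mainini proved smoothing and uniqueness for aggregation–diffusion gradient flows with measure data of finite second moment when $m>2-2/d$. At $m=2-2/d$ they need finite energy and subcritical total mass. We prove that the critical problem is well posed, in every dimension $d\ge2$, for every finite nonnegative measure whose atoms have subcritical mass. No condition on energy, moments or total mass is needed, and the flow is Hölder continuous in $W_2$ with every exponent below one. For subcritical total mass we prove the conjectured decay $C/t$ with the best constant. For the Newtonian kernel we also obtain convergence to the self-similar solution at an almost optimal rate. For $m>2-2/d$ we remove the moment condition and prove Lipschitz stability.

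## 1. Introduction

Let $d\ge2$, $\alpha\ge0$ and $m\ge m_c:=2-2/d$. Let $N_\alpha$ be the fundamental solution of $-\Delta+\alpha$ on $\mathbb R^d$. We study

$$\partial_tu=\Delta u^m-\operatorname{div}(u\nabla v),\qquad \nabla v=\nabla N_\alpha*u. \tag{1.1}$$

The sensitivity $\chi$ of [LM] has been normalised to $1$ by rescaling $u$ and $x$. Put
$$a=\frac d{2+d(m-1)},$$
so that $a\le1$, with equality exactly when $m=m_c$.

A **solution** on $(0,T)$ is a nonnegative, narrowly continuous $u\in L^\infty_{\rm loc}((0,T);L^1\cap L^\infty)$ satisfying (1.1) in distributions. It has **datum** $\mu$ if $u(t)\to\mu$ narrowly as $t\to0$. No rate is assumed at $t=0$. Testing with cutoffs shows that solutions conserve mass.

All measures are finite and nonnegative. The distances $W_p\in[0,\infty]$ are defined for measures of equal mass, without moment assumptions.

For $m=m_c$, let $M_c$ be the usual critical mass: $8\pi$ if $d=2$, and the constant of [BCL] if $d\ge3$. We use two known facts about the case $m=m_c$, $\alpha=0$.

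* There is a bounded stationary solution of mass $M_c$. See [BCL, §3]; for $d=2$ take $8(1+|x|^2)^{-2}$.
* For $0<A<M_c$ there is a **profile** of mass $A$ ([BCL, Theorem 5.2]; [BDP] for $d=2$). By this we mean a continuous, radial, nonincreasing $U\ge0$ with $\int U=A$ and
$$\nabla U^m=U(\nabla V-x/d),\qquad \nabla V=\nabla N_0*U. \tag{1.2}$$

The profile is unique (see §3) and is denoted $U_A$; we set $U_0=0$. The function $\mathcal U_A(t,x)=t^{-1}U_A(t^{-1/d}x)$ is a solution with datum $A\delta_0$.

### Previous results

* For $m>m_c$, Lisini and Mainini [LM, Theorem 1.2] treat measures with finite second moment. They prove $\|u(t)\|_\infty\le C(1+t^{-a})$ and uniqueness of the limit of the JKO scheme. Their stability estimate is of Osgood type, and gives a Hölder exponent that deteriorates with time.
* For $m=m_c$, [LM, Theorem 1.4] also assumes finite energy and mass $M<M_c$. The decay $C/t$ is proved below a threshold $M_{sc}<M_c$ and conjectured for all $M<M_c$.
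* For $m=m_c$ and $\alpha=0$, Elbar, Fernández-Jiménez and Santambrogio [EFS] construct solutions with decay $C/t$ from measures of small mass. For finite energy and $M\le M_c$ they obtain bounds $C(T)(1+1/t)$.
* For $d=2$, $m=1$ and $\alpha=0$, Bedrossian and Masmoudi [BM] prove existence and uniqueness of mild solutions when all atoms are below $8\pi$, with Lipschitz dependence in total variation. Their method relies on linear diffusion. Uniqueness of bounded solutions is in [BRB, CLM].
* Whether $\mathcal U_M$ attracts all solutions of mass $M<M_c$ when $d\ge3$ was left open in [BCL]. Yao [Y] proved this for compactly supported data that are radial or have small mass. For $d=2$ see [BDP, CD].

### New results

Write $\operatorname{at}(\mu)=\max_x\mu(\{x\})$ and
$$\mathcal M(M,M',r)=\Big\{\mu:\ \mu(\mathbb R^d)\le M,\ \ \sup_x\mu(B_r(x))\le M'\Big\}.$$
As $r\to0$, $\sup_x\mu(B_r(x))\to\operatorname{at}(\mu)$. Hence every $\mu$ with $\operatorname{at}(\mu)<M_c$ lies in such a class with $M'<M_c$.

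**Theorem A.** *Let $m=m_c$.*

**(i)** *If $\operatorname{at}(\mu)<M_c$, there is a solution with datum $\mu$ on some time interval. Any two such solutions agree where both are defined, and*
$$\lim_{t\to0}t\|u(t)\|_\infty=U_{\operatorname{at}(\mu)}(0).$$
*Conversely, if a solution with datum $\mu$ has $\limsup_{t\to0}t\|u(t)\|_\infty<\infty$, then $\operatorname{at}(\mu)<M_c$.*

**(ii)** *Fix $M$, $M'<M_c$, $\alpha_0\ge0$ and $\theta\in(0,1)$. There are $c,C>0$, depending only on these and on $d$, with the following property. Let $\alpha r^2\le\alpha_0$, let $\mu,\tilde\mu\in\mathcal M(M,M',r)$ have equal mass, and put $W=W_2(\mu,\tilde\mu)$. Then the solutions exist on $(0,cr^d]$ and satisfy*
$$W_2(u(t),\tilde u(t))\le C\big(W+W^\theta t^{(1-\theta)/d}\big). \tag{1.3}$$

**(iii)** *If $\mu$ has mass $M<M_c$, the solution is global and*
$$\|u(t)\|_\infty\le U_M(0)/t\qquad(t>0). \tag{1.4}$$
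*The constant is optimal for every $\alpha$. If $\alpha=0$, then (1.3) holds for all $t>0$ with $C=C(d,M,\theta)$, and $tu(t,t^{1/d}\cdot)\to U_M$ in $L^1\cap L^\infty$ as $t\to\infty$. If in addition $\mu$ has finite second moment, then*
$$W_2\big(tu(t,t^{1/d}\cdot),U_M\big)=O(t^{-\theta/d})\quad\text{for every }\theta<1. \tag{1.5}$$

**(iv)** *If $\mu$ has mass $M<M_c$ and finite second moment, the JKO scheme of [LM] converges narrowly to $u(t)$ for every $t$.*

**Theorem B.** *Let $m>m_c$. Every measure $\mu$ of mass $M$ is the datum of a unique global solution. With $C=C(d,m,M)$,*
$$\|u(t)\|_\infty\le C(1+t^{-a}),\qquad W_2(u(t),\tilde u(t))\le e^{C(t^{1-a}+t)}\,W_2(\mu,\tilde\mu).$$

The main new statements are A(i)–(ii) for $d\ge3$. For $d=2$, $\alpha=0$, part (i) overlaps with [BM]. Translates of $\mathcal U_M$ show that (1.5) fails for $\theta>1$. We do not decide the endpoint $\theta=1$.

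### Method

At $m=m_c$, the Gronwall coefficient is $C/t$ with a large constant, which does not give uniqueness. We show that, at all but boundedly many scales, a solution is close to a sum of well separated self-similar solutions. The Wasserstein Hessian of the energy is nonnegative at each of these. For $d\ge3$ it does not control the stretching of mass outside their supports, and we absorb that effect with a bounded weight. The resulting growth between times $t_0$ and $t$ is $(t/t_0)^\sigma$ for arbitrarily small $\sigma$. This is enough because two solutions with the same datum are $O(t_0^{1/d})$ apart at time $t_0$.

Several ingredients adapt known ideas:

* the symmetrization of [DNR, KY], from which (1.4) follows rather directly;
* the entropy argument of [GW];
* the Steiner symmetrization of [CHVY];
* the Eulerian calculus of [OW];
* the counting of bad scales, as in [CN].

## 2. Preliminaries

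We have $|\nabla N_\alpha|\le|\nabla N_0|$. For $\alpha>0$, $\alpha N_\alpha$ is a probability density and $\nabla N_\alpha*u=\nabla N_0*(u-\alpha N_\alpha*u)$. Hence, uniformly in $\alpha$, for $p\ge2$ and $0<\beta<1$,
$$\|\nabla v\|_\infty\le C\|u\|_1^{1/d}\|u\|_\infty^{1-1/d},\qquad \|D^2v\|_p\le Cp\|u\|_p,\qquad \|D^2v\|_{C^\beta}\le C(\|u\|_1+\|u\|_{C^\beta}).$$

For $\varepsilon>0$, replace $u^m$ in (1.1) by $P(u)=(u+\varepsilon)^m-\varepsilon^m$. For $0\le u_0\in C_c^\infty$, classical parabolic theory gives a unique maximal nonnegative solution, smooth in time with values in the Schwartz class. It depends smoothly on parameters in the datum and exists as long as it stays bounded. We call it a **regular solution**. For solutions of (1.1) itself we set $\varepsilon=0$.

Since $-\Delta v\le u$, the maximum principle gives, for regular solutions,
$$\|u(0)\|_\infty\le L\quad\Longrightarrow\quad\|u(t)\|_\infty\le2L\ \text{ for }t\le1/(2L). \tag{2.1}$$

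We use the following result [HZ, Theorem A]. Let $z\ge0$ be a bounded weak solution of $z_t=\Delta z^m+\operatorname{div}(zb)$, with $m\ge1$ and $b$ bounded, in the unit backward cylinder. Then $z$ is Hölder continuous in the half cylinder, with exponent and norm controlled by $d,m,\|z\|_\infty,\|b\|_\infty$.

Apply this to $z=u+\varepsilon$ and $b=-u\nabla v/z$ on cylinders of radius $\sqrt t$. If the mass is at most $M$ and $u+\varepsilon\le L$ on $[0,t]$, with $t\le1$, then for $s\le t$
$$|u(t,x)-u(s,y)|\le C\Big(\frac{|x-y|^2+t-s}{t}\Big)^{\beta/2},\qquad\|D^2v(t)\|_{C^\beta}\le Ct^{-\beta/2}. \tag{2.2}$$
Here $C$ and $\beta\in(0,1)$ depend only on $d,m,M,L$. The same holds if the drift is multiplied by a factor in $[0,1]$.

The rescaling
$$u_\lambda(t,x)=\lambda^au(\lambda t,\lambda^{a/d}x) \tag{2.3}$$
preserves mass, replaces $(\varepsilon,\alpha)$ by $(\lambda^a\varepsilon,\lambda^{2a/d}\alpha)$, and multiplies the drift by $\lambda^{1-a}$.

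**Lemma 2.1.** *A datum $u_0\in L^1\cap L^\infty$ has at most one bounded solution on $[0,T]$. Any uniformly bounded sequence of regular solutions on $[0,T]$, with $\varepsilon_n\to0$ and data converging narrowly to $u_0$, converges to such a solution. The convergence is locally uniform for $t>0$ and narrow at each time. Consequently (2.1) and (2.2) also hold for solutions.*

*Proof.* Write $\langle\mathcal L(u),\psi\rangle=\int(u^m\Delta\psi+u\nabla v\cdot\nabla\psi)$. Let $w=u-\bar u=-\Delta\psi$. The identity
$$w\nabla\psi=-\operatorname{div}\big(\nabla\psi\otimes\nabla\psi-\tfrac12|\nabla\psi|^2I\big)$$
gives
$$\langle\mathcal L(u)-\mathcal L(\bar u),\psi\rangle\le-\int|w|^{m+1}+C\int|D^2\bar v||\nabla\psi|^2+\int u\,|\nabla N_\alpha*w|\,|\nabla\psi|. \tag{2.4}$$
Also $\|\nabla N_\alpha*w\|_q\le2\|\nabla\psi\|_q$ for all $q$.

For two bounded solutions with the same datum, $w(t)$ lies in $L^2$ and has the form $\Delta f+\operatorname{div}g$ with $f,g\in L^2$. So $y=\|\nabla\psi\|_2^2$ is finite. Mollifying in $x$ shows that $y(t)/2$ is the time integral of the left side of (2.4). As $\nabla\psi$ is bounded,
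$$y(t)\le C\int_0^t\big(p\,y^{1-1/p}+y\big)\qquad(p\ge2).$$
Thus $y(t)\le(C't)^p$ for small $t$. Letting $p\to\infty$ and iterating gives $y=0$. This is Yudovich's argument.

By (2.2), a subsequence of the regular solutions converges locally uniformly. So do the fields $\nabla v_n$, because the kernel is locally integrable and vanishes at infinity. The limit solves (1.1) with datum $u_0$. It conserves mass, so the convergence is narrow.

Finally, by (2.1), a solution bounded by $L$ can be approximated in this way on every time interval of length $1/(2L)$. This gives the last assertion. ∎

**Lemma 2.2.** *Let $u$ be a solution or a regular solution on $(0,T]$, with $T\le1$ if $m>m_c$. Suppose it has datum $\mu$ and mass at most $M$, and that $\|u(t)\|_\infty\le Kt^{-a}$ and $\varepsilon T^a\le1$. Then, with $C=C(d,m,M,K)$,*
$$\|D^2v(t)\|_\infty\le Ct^{-a},\qquad W_2(u(t),\mu)+W_4(u(t),\mu)\le Ct^{a/d}. \tag{2.5}$$
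*Let $u_n$ satisfy these hypotheses uniformly, with $\varepsilon_n\to0$, $\alpha_n\to\alpha$ and $\mu_n\to\mu$ vaguely. Then a subsequence converges to a solution with datum $\mu$. The convergence of $u_n$, $\nabla v_n$ and $D^2v_n$ is locally uniform on $(0,T]\times\mathbb R^d$.*

*Proof.* Rescale with $\lambda=t$ and apply (2.2) on $[1/2,1]$. This gives the first bound and the compactness.

By the superposition principle for Fokker–Planck equations with bounded coefficients [F, Theorem 2.6], the normalised density is, on $[t_0,t]$, the law of a process
$$dX=\nabla v\,dt+\sqrt{2P(u)/u}\,dB.$$
By the Burkholder–Davis–Gundy inequality,
$$\|X_t-X_{t_0}\|_{L^4}\le C\int_0^ts^{-a(1-1/d)}ds+C\Big(\int_0^ts^{-a(m-1)}ds\Big)^{1/2}\le Ct^{a/d}.$$
Letting $t_0\to0$ proves (2.5).

For $\varphi\in C_c^1$, the resulting bound $|\int\varphi\,u_n(t)-\int\varphi\,d\mu_n|\le Ct^{a/d}\|\nabla\varphi\|_\infty$ passes to the limit. Taking cutoffs for $\varphi$ shows that the limit has the mass of $\mu$. It therefore has datum $\mu$. ∎

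## 3. Smoothing

Let $\Pi(z)=\frac m{m-1}z^{m-1}$, or $\Pi(z)=\log z$ if $m=1$. Where a profile is positive, $\Pi(U)'=V'-r/d\le-r/d$. Thus $\{U>0\}$ is a ball $B_R$, $U$ is smooth there, and $U\in C^1(\mathbb R^d)$. If $d=2$, then $R=\infty$ and $U$ has Gaussian decay. If $d\ge3$, then $R<\infty$ and $U^{m-1}\le C(R-r)_+$.

The eigenvalues of $D^2V$ are $V'/r$ and $-U-(d-1)V'/r$. In operator norm, therefore,
$$|D^2V|\le U(0). \tag{3.1}$$

**Lemma 3.1.** *Let $U\ge0$ be continuous, integrable, radial and nonincreasing, and smooth with $U'<0$ wherever $r>0$ and $U>0$. Let $\bar u(t,x)=\lambda(t)U(\lambda(t)^{1/d}x)$, where $\lambda>0$ is $C^1$ on $(0,\infty)$ and $\lambda(0+)=\infty$. Suppose that*
$$-\partial_r\bar u^m\ge\bar u\Big(|\nabla N_0*\bar u|-\frac{\lambda'}{d\lambda}\,r\Big)\quad\text{where }\bar u>0. \tag{3.2}$$
*Then every solution or regular solution of mass at most $\int U$ extends globally, and*
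$$\int(u(t)-h)_+\le\int(\bar u(t)-h)_+\qquad(t>0,\ h\ge0).$$
*In particular, $\|u(t)\|_\infty\le\lambda(t)U(0)$.*

*Proof.* First let $u$ be regular on $[0,T]$. Fix $\delta>0$ and $C>\sup u$. Put
$$F(t,h)=\int(u-h)_+,\qquad \nu=|\{u>h\}|,\qquad J=-\int_{\{u>h\}}\Delta u.$$
At regular values, $J=\int_{\{u=h\}}|\nabla u|$. Let $\bar F,\bar\nu$ and $\bar J=\int_{\{\bar u=h\}}|\nabla\bar u|$ be the corresponding quantities for $\bar u(t+\delta)$.

Suppose $e^{-Ct}(F-\bar F)$ has a positive maximum at $(t,h_0)$ with $t>0$. Then $0<h_0<\max u(t)$. The convex function $F(t,\cdot)$ is touched from above at $h_0$ by a $C^1$ function. Hence $|\{u=h_0\}|=0$ and $\nu(h_0)=\bar\nu(h_0)>0$. In particular, integrals over $\{u>h\}$ are continuous at $h_0$.

There are regular values $h_k\to h_0$ with $|\nu'(h_k)|\le|\bar\nu'(h_k)|$. Otherwise, by Sard's theorem, $F-\bar F$ would be strictly convex near $h_0$. At regular values, Cauchy–Schwarz and the isoperimetric inequality give $J|\nu'|\ge c_d\nu^{2-2/d}$, with equality for $\bar u$. Therefore $J(h_0)\ge\bar J(h_0)$.

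The divergence theorem at regular values, and continuity, give at $(t,h_0)$
$$\partial_tF\le-P'(h_0)J+h_0(F+h_0\nu).$$
Multiplying (3.2) by $|\partial B_r|$ gives
$$\partial_t\bar F\ge-mh_0^{m-1}\bar J+h_0(\bar F+h_0\bar\nu).$$
Thus $\partial_t(F-\bar F)\le h_0(F-\bar F)<C(F-\bar F)$, which contradicts maximality. Consequently
$$F-\bar F\le e^{CT}\sup_h\big(F(0,h)-\bar F(0,h)\big)_+.$$
The right side tends to $0$ as $\delta\to0$, because $\lambda(\delta)\to\infty$. This proves the lemma for regular solutions.

For a solution, approximate from time $t_0>0$, using (2.1), the bound just proved and Lemma 2.1. Then let $t_0\to0$. ∎

If $m>m_c$, take $U=(b-|x|^2)_+^{1/(m-1)}$ with $b$ chosen to give mass $M$. Condition (3.2) follows from
$$-\lambda'\le\tfrac{2dm}{m-1}\lambda^{1+1/a}-U(0)\lambda^2.$$
Since $a<1$, this holds for $\lambda=C(1+t^{-a})$ with $C$ large. Together with (2.2) and (2.5), we obtain, for mass at most $M$ and $0\le\varepsilon\le1$,
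$$\|u(t)\|_\infty+\|D^2v(t)\|_\infty\le C(1+t^{-a}). \tag{3.3}$$

If $m=m_c$, any profile satisfies (3.2) with $\lambda=1/t$. This has three consequences.

* Estimate (1.4) holds for all solutions of mass at most $M<M_c$.
* Two profiles of equal mass are equimeasurable, hence equal. Also, $U_A(0)$ is nondecreasing in $A$.
* No profile has mass at least $M_c$, since the stationary solution would then decay.

**Proposition 3.2.** *Let $m=m_c$ and $M'<M_c$. There are $K,c>0$, depending only on $d,M,M',\alpha_0$, with the following property. If $\alpha r^2\le\alpha_0$ and $\varepsilon r^d\le1$, every solution or regular solution with datum in $\mathcal M(M,M',r)$ extends to $(0,cr^d]$ and satisfies $\|u(t)\|_\infty\le K/t$ there.*

*Proof.* Rescale to $r=1$ and put $M''=(M'+M_c)/2$. We use the following form of Chebyshev's inequality:
$$\nu(B_{r/2}(x))\le\mu(B_r(x))+4r^{-2}W_2^2(\mu,\nu). \tag{3.4}$$

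Consider regular solutions first. By (2.5) and (3.4), for each $n$ there is $c_n\in(0,1]$ such that $u(t)\in\mathcal M(M,M'',1/2)$ for $t\le c_n$, as long as the bound $t\|u(t)\|_\infty\le n$ has held.

Suppose the assertion fails for every pair $(K,c)=(n,c_n)$. Then there are regular solutions $u_n$, first times $t_n\le c_n$ and points $x_n$ with
$$u_n(t_n,x_n)=\|u_n(t_n)\|_\infty=n/t_n=:L_n.$$
The functions $L_n^{-1}u_n(t_n+s/L_n,\,x_n+L_n^{-1/d}y)$ are at most $2$ for $-n/2\le s\le0$ and equal $1$ at the origin. Their parameters $\varepsilon,\alpha$ tend to $0$. A subsequence converges to a solution on $(-\infty,0]$ of mass at most $M''$ with value $1$ at the origin. Applying (1.4) from time $-S$ gives $1\le U_{M''}(0)/S$ for all $S$, a contradiction.

For a solution, narrow convergence gives $u(t_0)\in\mathcal M(M,M'',1/2)$ for small $t_0$. Truncation and mollification preserve this class. Apply the regular case and Lemma 2.1 from time $t_0$, and let $t_0\to0$. ∎

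## 4. Solutions starting from a Dirac mass

**Proposition 4.1.** *Let $m=m_c$ and $\alpha=0$. If a solution on $(0,T]$ has datum $A\delta_0$ and $\|u(t)\|_\infty\le K/t$, then $A<M_c$ and $u=\mathcal U_A$.*

*Proof.* Assume $A>0$. Set $\rho(s,x)=e^su(e^s,e^{s/d}x)$ and $\Phi=N_0*\rho-|x|^2/(2d)$. Define
$$\mathcal G(\rho)=\int\Big(\frac{\rho^m}{m-1}-\frac12\rho\,N_0*\rho+\frac{|x|^2}{2d}\rho\Big),\qquad \mathcal I(\rho)=\int\frac{|\nabla\rho^m-\rho\nabla\Phi|^2}\rho,$$
with first term $\rho\log\rho$ if $d=2$.

By (2.2) and (2.5), the orbit is bounded in $C^\beta$ and has bounded fourth moment. It is therefore relatively compact in $L^\infty\cap L^1((1+|x|^2)dx)$, and $\mathcal G$ is continuous on its closure.

We have the standard rescaled free energy inequality (compare [BCL, §§2, 5] and [BDP]):
$$\mathcal G(\rho(s_2))+\int_{s_1}^{s_2}\mathcal I(\rho(s))\,ds\le\mathcal G(\rho(s_1)). \tag{4.1}$$
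It needs no restriction on the mass here. The energy identity of regular solutions passes to the limit as an inequality, by Lemma 2.1 and lower semicontinuity, and the second moment identity converts it into (4.1).

Hence there are $s_n\to-\infty$ with $\mathcal I(\rho(s_n))\to0$. Since $\|\nabla\rho^m-\rho\nabla\Phi\|_1^2\le A\,\mathcal I(\rho)$, any limit $\rho_*$ satisfies $\nabla\rho_*^m=\rho_*\nabla\Phi_*$. It is continuous, vanishes at infinity and has mass $A$.

We show that any such $\rho_*$ is a profile. Write $x=(x_1,x')$ and $\Sigma=\{(x,h):0<h<\rho_*(x)\}$. For $(x,h)\in\Sigma$, let $I$ be the component of $\{\rho_*(\cdot,x')>h\}$ containing $x_1$. Let $c(x,h)$ be its midpoint and $\sigma=\operatorname{sign}c$.

The function $\Phi_*-\Pi(\rho_*)$ is constant on $\bar I$, and $\rho_*=h$ at both endpoints. Thus $\int_I\partial_1\Phi_*\,dx_1=0$, and
$$0=\int_\Sigma\sigma\,\partial_1\Phi_*=-\frac1d\int_\Sigma|c|+\frac12\iint_{\Sigma\times\Sigma}\big(\sigma(x,h)-\sigma(y,k)\big)\,\partial_1N_0(x-y).$$

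For intervals $I,J$ on different lines, $\int_I\int_J\partial_1N_0(x-y)=\Psi'(c_I-c_J)$. Here $\Psi$ is the convolution of $N_0(\cdot,x'-y')$ with the indicators of two centred intervals. It is even and nonincreasing on $[0,\infty)$, so the double integral above is nonpositive. Therefore $c=0$ almost everywhere, and $\rho_*$ is symmetric nonincreasing in $x_1$.

The direction was arbitrary, so $\rho_*$ is a profile. By §3, $A<M_c$ and $\rho_*=U_A$.

Now $u$ extends globally with the bound (1.4). The same argument gives $s_n'\to+\infty$ with $\rho(s_n')\to U_A$. Applying (4.1) between $s_n$ and $s_n'$ shows that $\mathcal I(\rho(s))=0$ for almost every $s$. Hence $\rho\equiv U_A$. ∎

## 5. The Hessian at a profile

Let $\mathcal R_\alpha$ be the Fourier multiplier $k\otimes k/(\alpha+|k|^2)$ on vector fields. On $L^2$ we have $0\le\mathcal R_\alpha\le I$, and $\mathcal R_\alpha\to\mathcal R_0$ strongly as $\alpha\to0$. Below, $|D\xi|$ is the Hilbert–Schmidt norm.

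For $d=2$, the next result corresponds to the spectral gap of [CD]. Its nonradial part is in the spirit of the Antonov–Lebovitz theorem for gaseous stars.

**Proposition 5.1.** *Let $m=m_c$, and let $U$ be a profile with $\{U>0\}=B_R$. Let $\xi=\nabla\phi\in H^1_{\rm loc}(B_R)$ satisfy $\int(U|\xi|^2+U^m|D\xi|^2)<\infty$. Then*
$$H_U(\xi):=\int U^m\big(|D\xi|^2+(m-1)(\operatorname{div}\xi)^2\big)-\int U\,D^2V(\xi,\xi)-\langle U\xi,\mathcal R_0(U\xi)\rangle\ge0.$$
*By scaling, the same holds with $\mathcal U_A(t)$ in place of $U$.*

*Proof.* **Reduction to $\phi\in C_c^\infty(\mathbb R^d)$.** The form is continuous for the weighted norm in the statement.

If $d\ge3$, the dilates $\phi(\lambda\,\cdot)$ converge to $\phi$ in that norm as $\lambda\uparrow1$, because $U$ is nonincreasing. They can then be mollified.

If $d=2$, combine $\int_{B_\varrho}\operatorname{div}(xU\phi^2)\ge0$ with $-U'\ge rU/2$. This gives
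$$\int_{B_\varrho}(r^2/4-2)U\phi^2\le4\int U|\nabla\phi|^2\qquad\text{for all }\varrho.$$
Hence $\phi\in L^2(U\,dx)$, and we can cut off and mollify.

By rotation invariance, radial functions are $H_U$-orthogonal to functions with zero spherical means. We treat the two cases separately.

**Radial $\phi$.** Write $\xi=f(r)x$. Since $1+d(m-1)=d-1$,
$$|D\xi|^2+(m-1)(\operatorname{div}\xi)^2=(d-1)\operatorname{div}(f^2x)+mr^2f'^2.$$
Using $\mathcal R_0\le I$, the equation $V''+U=-(d-1)V'/r$ and (1.2), we get
$$H_U(\xi)\ge(d-1)\int rf^2\big(UV'-(U^m)'\big)=\frac{d-1}d\int U|\xi|^2\ge0.$$

**Zero spherical means.** Put $w=-\operatorname{div}(U\xi)$, which also has zero spherical means. Integration by parts, with $U\nabla\Pi(U)=\nabla U^m$, gives
$$\int_{B_R} mU^{m-2}w^2=\int U^m\big(|D\xi|^2+(m-1)(\operatorname{div}\xi)^2\big)-\int_{B_R} U\,D^2[\Pi(U)](\xi,\xi).$$
Since $D^2[\Pi(U)]=D^2V-I/d$ in $B_R$,
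$$H_U(\xi)+\frac1d\int U|\xi|^2=\int_{B_R} mU^{m-2}w^2-\|w\|_{\dot H^{-1}}^2. \tag{5.1}$$

Let $f\in C_c^\infty$ have zero spherical means. Use Poincaré's inequality on spheres and expand $k(\partial_rf-fg'/g)^2\ge0$. This gives
$$\int k|\nabla f|^2\ge\int\frac{f^2}g\Big(-r^{1-d}(r^{d-1}kg')'+\frac{d-1}{r^2}kg\Big)$$
for $(k,g)=(U,r)$ and for $(k,g)=(1,-V')$. There is no boundary term at the origin, since $f=O(r)$. In both cases the bracket equals $-U'$, so
$$\int U|\nabla f|^2\ge\int\frac{|U'|}rf^2,\qquad\int|\nabla f|^2\ge\int\frac{|U'|}{|V'|}f^2. \tag{5.2}$$

By duality, the second inequality gives $\|w\|_{\dot H^{-1}}^2\le\int_{B_R}|V'|w^2/|U'|$. Since $mU^{m-2}|U'|=|V'|+r/d$, the right side of (5.1) is at least $\frac1d\int_{B_R} rw^2/|U'|$.

By the first inequality in (5.2),
$$\int U|\xi|^2=\int w\phi\le\Big(\int_{B_R}\frac{rw^2}{|U'|}\Big)^{1/2}\Big(\int U|\xi|^2\Big)^{1/2}.$$
So the right side of (5.1) is at least $\frac1d\int U|\xi|^2$, as required. ∎

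## 6. The adjoint estimate

Let $u$ be a regular solution on $[0,T]$. Consider
$$-\partial_t\xi=\nabla\big(P'(u)\operatorname{div}\xi+\nabla v\cdot\xi\big)+\mathcal R_\alpha(u\xi). \tag{6.1}$$
On gradient fields $\nabla\operatorname{div}=\Delta$, so this linear equation is uniformly parabolic backward in time. Any final value that is a gradient in $H^\infty=\bigcap_kH^k$ gives a solution in the same class. We call it an **adjoint field** and write
$$E(t)=\int u|\xi|^2,\qquad\mathcal D(\xi)=P|D\xi|^2+(uP'-P)(\operatorname{div}\xi)^2.$$
Both coefficients in $\mathcal D$ are nonnegative.

**Lemma 6.1.** *Let $G(t,x)$ be smooth and bounded together with its derivatives, let $\omega=e^G$, and let $0<\eta<1$. Define the matrix*
$$\mathsf S=\Big[\tfrac12(\partial_tG+\nabla v\cdot\nabla G)-P'(u)\big(\eta^{-1}|\nabla G|^2+|\Delta G|\big)\Big]I-D^2v.$$
*Then every adjoint field satisfies*
$$\frac12\frac d{dt}\int\omega u|\xi|^2\ge\mathcal Q(\xi):=(1-\eta)\int\omega\mathcal D(\xi)+\int\omega u\,\xi\cdot\mathsf S\xi-\langle\omega u\xi,\mathcal R_\alpha(u\xi)\rangle.$$

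*Proof.* Since $D\xi$ is symmetric, the terms containing $v$ contribute
$$\tfrac12\int u|\xi|^2\nabla v\cdot\nabla\omega-\int\omega u\,D^2v(\xi,\xi).$$
The diffusion terms are $\frac12\int P\Delta(\omega|\xi|^2)+\int P'\operatorname{div}\xi\,\operatorname{div}(\omega u\xi)$. Integrate by parts the term containing $\nabla P$. The terms with $\xi\cdot\nabla\operatorname{div}\xi$ cancel, leaving
$$\int\omega\Big[\mathcal D(\xi)+2P\,D\xi(\xi,\nabla G)+(uP'-P)(\operatorname{div}\xi)\,\xi\cdot\nabla G+\tfrac12P(\Delta G+|\nabla G|^2)|\xi|^2\Big].$$
Apply Young's inequality to the two mixed terms. ∎

Taking $G=0$ gives
$$E'\ge-2(\|u\|_\infty+\|D^2v\|_\infty)E. \tag{6.2}$$

For the rest of this section, $m=m_c$.

**Lemma 6.2.** *Let $U_A\le K$ be a profile and let $0<\eta<1/2$. There is a smooth function $g$, vanishing at infinity together with its derivatives, with the following properties.*

1. *$0\le g\le2K+\eta$, and $g$ oscillates by at most $\eta$ on $\{U_A>0\}$.*
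2. *Form $\mathsf S$ with $u=\mathcal U_A$, $\varepsilon=\alpha=0$ and $G=g(t^{-1/d}x)$. For $t\ge1$, we have $\mathsf S\ge-D^2v-\eta I$ everywhere, and $\mathsf S\ge0$ where $\mathcal U_A=0$.*

*Proof.* If $d=2$, take $g=0$. Let $d\ge3$. For small $\kappa>0$, choose a smooth nondecreasing logarithmic cutoff $\zeta$ with
$$\zeta=0\ \text{ on }[0,R-\kappa],\qquad\zeta=1\ \text{ on }[R-\kappa^2,\infty),\qquad(R-r)\zeta'\le C/|\log\kappa|.$$
Set
$$g(r)=\int_r^\infty2dKR^ds^{-d-1}\zeta(s)\,ds.$$
Since $g(R)=2K$, property 1 holds for small $\kappa$.

As $\mathsf S(t,x)=t^{-1}\mathsf S(1,t^{-1/d}x)$, it suffices to prove property 2 at $t=1$. The bound $U_A^{m-1}\le C(R-r)_+$ gives
$$mU_A^{m-1}\big(\eta^{-1}|\nabla g|^2+|\Delta g|\big)\le C\big(\kappa/\eta+1/|\log\kappa|\big)\le\eta$$
for small $\kappa$. This term vanishes for $r\ge R$.

The transport term equals $\frac12(|V'|+r/d)|g'|\ge0$. For $r\ge R$ it is at least $K(R/r)^d$. There the largest eigenvalue of $D^2V$ is $(d-1)|V'|/r\le K(R/r)^d$. ∎

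The constant $e^{2K+2}$ in the next proposition is independent of $\Lambda$, which is what makes the iteration over scales work.

**Proposition 6.3.** *Given $M,K$ and $\Lambda>1$, there is $\delta\in(0,1/\Lambda)$ with the following property. Let $u$ be a regular solution on $[0,\Lambda]$ of mass at most $M$, with $\|u(t)\|_\infty\le K/t$. Suppose that*
$$\varepsilon\le\delta,\qquad\alpha\le\delta,\qquad\iint_{\delta\le|x-y|\le1/\delta}u(0,x)u(0,y)\,dx\,dy\le\delta. \tag{6.3}$$
*Then every adjoint field satisfies $E(1)\le e^{2K+2}E(\Lambda)$.*

*Proof.* Suppose $u_n$ are counterexamples with $\delta_n\to0$. Fix $\eta\in(0,1/2)$, to be chosen in terms of $d,K,\Lambda$. We pass to subsequences freely.

**Step 1: decomposition.** For any points $y_n$, let $\nu$ be a vague limit of $u_n(0,\cdot+y_n)$. By (6.3), $\nu\otimes\nu$ vanishes off the diagonal, so $\nu=A\delta_z$ with $A\ge0$. By Lemma 2.2 and Proposition 4.1, the translated solutions converge to $\mathcal U_A(t,\cdot-z)$. The convergence is locally uniform and includes $\nabla v_n$ and $D^2v_n$.

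Select successively sequences $x_n^1,x_n^2,\dots$, with mutual distances tending to infinity, around which the limits are $\mathcal U_{A_j}$ with $U_{A_j}(0)>\eta$. The uniform Hölder bound gives a positive lower bound for the $A_j$, and $\sum A_j\le M$. So after finitely many steps no subsequence admits a further choice.

By this maximality and (3.1), whenever $|y_n-x_n^j|\to\infty$ for all $j$,
$$\limsup_n\ \sup_{1\le t\le\Lambda}\max\{u_n(t,y_n),|D^2v_n(t,y_n)|\}\le\eta. \tag{6.4}$$

Take $g_j$ from Lemma 6.2 and put
$$G_n(t,x)=\sum_jg_j\big(t^{-1/d}(x-x_n^j)\big),\qquad\omega_n=e^{G_n}.$$
For large $n$, $1\le\omega_n\le e^{2K+1}$ on $[1,\Lambda]\times\mathbb R^d$.

**Step 2: a lower bound for $\mathcal Q_n$.** Let $t_n\in[1,\Lambda]$. Let $\xi_n\in H^\infty$ be gradients with $\int\omega_nu_n|\xi_n|^2=1$ at time $t_n$. We claim that
$$\liminf_n\mathcal Q_n(\xi_n)\ge-C_0\sqrt\eta,\qquad C_0=C_0(d,K). \tag{6.5}$$

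Assume $t_n\to t_*$. The last two terms of $\mathcal Q_n$ are bounded in $n$, so we may assume that $\int\mathcal D_n(\xi_n)$ is bounded. Let $\bar u_j=\mathcal U_{A_j}(t_*)$ and $O_j=\{\bar u_j>0\}$. Let $\bar v_j,\bar\omega_j,\bar{\mathsf S}_j$ be the corresponding potential, weight and matrix.

The fields $\xi_n(\cdot+x_n^j)$ converge to a gradient $\xi^j$, weakly in $H^1_{\rm loc}(O_j)$ and strongly in $L^2_{\rm loc}(O_j)$. By lower semicontinuity,
$$\sum_j\int\bar u_j|\xi^j|^2\le1,\qquad\int\bar u_j^m|D\xi^j|^2<\infty.$$

By Lemma 6.2, we can choose closed balls $Z_j\subset O_j$ so large that $\bar u_j\le\eta$ and $\bar{\mathsf S}_j\ge-\eta I$ outside $Z_j$. For large $n$,
$$u_n\le2\eta\quad\text{and}\quad\mathsf S_n\ge-2\eta I\qquad\text{outside }Z^n:=\bigcup_j(x_n^j+Z_j).$$
Indeed, a sequence of violating points has a subsequence that either stays at bounded distance from one centre or diverges from all of them. The first case contradicts locally uniform convergence, and the second contradicts (6.4).

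Thus the complement of $Z^n$ contributes at least $-2\eta$ to the middle term of $\mathcal Q_n$. Moreover,
$$\|u_n\xi_n\|_{L^2(\mathbb R^d\setminus Z^n)}^2\le2\eta,\qquad\|u_n\xi_n\|_2^2\le K.$$
So restricting $u_n\xi_n$ to $Z^n$ changes the nonlocal term by at most $C(K)\sqrt\eta$.

After translation, the pieces of this restriction converge strongly in $L^2$. The cross terms between different pieces tend to zero, since $\mathcal R_{\alpha_n}\to\mathcal R_0$ strongly and the centres separate. Let $n\to\infty$, and then let $Z_j\uparrow O_j$. We obtain
$$\begin{aligned}\liminf_n\mathcal Q_n(\xi_n)\ge\sum_j\Big[&(1-\eta)\int\bar\omega_j\bar u_j^m\big(|D\xi^j|^2+(m-1)(\operatorname{div}\xi^j)^2\big)\\&-\int\bar\omega_j\bar u_j\,D^2\bar v_j(\xi^j,\xi^j)-\langle\bar\omega_j\bar u_j\xi^j,\mathcal R_0(\bar u_j\xi^j)\rangle\Big]-C\sqrt\eta.\end{aligned}$$

On $O_j$ we have $c_j\le\bar\omega_j\le e^\eta c_j$ for some constant $c_j\in[1,e^{2K+1}]$. Also $\bar u_j\le K$ and $|D^2\bar v_j|\le K$. The $j$-th bracket is therefore at least
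$$(1-\eta)c_jH_{\bar u_j}(\xi^j)-C(K)\,\eta\int\bar u_j|\xi^j|^2.$$
Proposition 5.1 now proves (6.5).

**Step 3: conclusion.** By (6.5), for large $n$ we have $\mathcal Q_n(\xi)\ge-2C_0\sqrt\eta\int\omega_nu_n|\xi|^2$ for all $t\in[1,\Lambda]$ and all gradients $\xi\in H^\infty$. Lemma 6.1 and the bounds on $\omega_n$ give
$$E(1)\le e^{2K+1}e^{4C_0\sqrt\eta\,\Lambda}E(\Lambda).$$
Choosing $\eta$ with $4C_0\sqrt\eta\,\Lambda\le1$ gives a contradiction. ∎

**Proposition 6.4.** *Let $u$ be a regular solution on $[0,T]$ of mass at most $M$. Suppose that*
$$\|u(0)\|_\infty\le L,\qquad\|u(t)\|_\infty\le K/t,\qquad\varepsilon\le\min(L,1/T),\qquad\alpha T^{2/d}\le\alpha_0.$$
*Then, for every $\sigma>0$ and every adjoint field,*
$$E(0)\le C(1+LT)^{2\sigma}E(T),\qquad C=C(d,M,K,\alpha_0,\sigma).$$

*Proof.* Apply (2.1) and (2.2) after rescaling with $\lambda=1/L$, and combine the result with (2.5). This gives
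$$\|u(t)\|_\infty+\|D^2v(t)\|_\infty\le b(t):=C\min\{\sqrt{L/t},\,1/t\}. \tag{6.6}$$
By (6.2), the times $t\le1/(2L)$ cost a bounded factor.

Define $\Lambda$ by $\Lambda^{2\sigma}=e^{2K+2}$, and take $\delta$ from Proposition 6.3. Consider the blocks $[s_i,\Lambda s_i]\subset[0,T]$, where $s_i=\Lambda^i/(2L)$ and $i\ge0$. Call a block good if the rescaled solution $u_{s_i}$ satisfies (6.3). A good block costs a factor at most $\Lambda^{2\sigma}$.

The conditions $\varepsilon s_i\le\delta$ and $\alpha s_i^{2/d}\le\delta$ fail for a bounded number of blocks. Each pair $(x,y)$ lies in at most $n_0=1+2d\log(1/\delta)/\log\Lambda$ of the sets
$$\{\delta s_i^{1/d}\le|x-y|\le s_i^{1/d}/\delta\}.$$
So the third condition in (6.3) fails for at most $n_0M^2/\delta$ blocks.

By (6.2) and (6.6), each bad block costs at most $\Lambda^{2C}$, as does the final incomplete block. Multiplying these factors proves the claim. ∎

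## 7. Proofs of Theorem A(i)–(iii) and Theorem B

### Existence

Truncate and mollify $\mu$, and take regular solutions with $\varepsilon_n\to0$. Proposition 3.2, or (3.3) when $m>m_c$, gives uniform bounds. Lemma 2.2 gives a solution with datum $\mu$. Global existence in the stated cases and the $L^\infty$ bounds were proved in §3.

### From adjoint fields to distances

Let $u^0,u^1$ be bounded solutions on $[0,T]$. Suppose their data are bounded by $L$, have equal mass, and lie at distance $W_*<\infty$ in $W_2$. Let $\pi$ be an optimal plan, $e_s(x,y)=(1-s)x+sy$, and $\gamma^s=(e_s)_\#\pi$ for $0\le s\le1$.

Let $\pi_n$ be the restriction of $\pi$ to $B_n\times B_n$, which is again optimal. With standard mollifiers $\varrho_n$, put
$$u_n^s(0)=\varrho_n*(e_s)_\#\pi_n,\qquad j^s(0)=\varrho_n*(e_s)_\#\big((y-x)\pi_n\big).$$
Then $u_n^s(0)\le\varrho_n*\gamma^s$, and $u^s_n(0)\le L$ by displacement convexity [Mc]. Also $\partial_su_n^s(0)=-\operatorname{div}j^s(0)$, and Cauchy–Schwarz gives
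$$\Big|\int j^s(0)\cdot\xi\Big|\le W_*\Big(\int u_n^s(0)|\xi|^2\Big)^{1/2}.$$

Let $u_n^s$ be the regular solutions with these data and $\varepsilon=1/n$. Suppose that, for large $n$, they are uniformly bounded on $[0,T]$ and their adjoint fields satisfy $E(0)\le\Gamma^2E(T)$. We claim that
$$W_2(u^0(T),u^1(T))\le\Gamma W_*. \tag{7.1}$$

Differentiating the equation in $s$ shows that $w=\partial_su_n^s$ equals $-\operatorname{div}j$, where
$$\partial_tj=-\nabla(P'(u)w)+w\nabla v+u\,\mathcal R_\alpha j,\qquad j(0)=j^s(0).$$
By (6.1), $\int j\cdot\xi$ is constant in time. Taking $\xi(T)=\nabla\varphi$ with $\varphi\in C_c^\infty$ gives
$$\Big|\partial_s\int\varphi\,u_n^s(T)\Big|\le\Gamma W_*\Big(\int u_n^s(T)|\nabla\varphi|^2\Big)^{1/2}.$$

By the Riesz theorem, $s\mapsto u_n^s(T)$ solves a continuity equation whose velocity has $L^2(u_n^s(T))$ norm at most $\Gamma W_*$. Hence $W_2(u_n^0(T),u_n^1(T))\le\Gamma W_*$ by [AGS, Theorem 8.3.1]. Lemma 2.1 and lower semicontinuity give (7.1).

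### Stability and uniqueness for $m>m_c$

Apply (7.1) between times $t_0$ and $t$. By (3.3) and (6.2), we may take $\Gamma=e^{C(t^{1-a}+t)}$. By (2.5),
$$W_2(u(t_0),\tilde u(t_0))\le W_2(\mu,\tilde\mu)+Ct_0^{a/d}.$$
Let $t_0\to0$. This proves the stability estimate, and hence uniqueness. Theorem B follows.

### Stability and uniqueness for $m=m_c$

Let $u,\tilde u$ be any solutions with data as in A(ii). Proposition 3.2 and (2.5) apply to both. If $t\le W^d$, then (1.3) follows from (2.5).

Otherwise choose $t_0$ with $W^d<t_0<t\le cr^d$. The densities $u(t_0),\tilde u(t_0)$ are bounded by $L=K/t_0$, and their distance is at most $Ct_0^{1/d}$. The geodesic between them satisfies $W_2(\gamma^s,\mu)\le Ct_0^{1/d}$.

After decreasing $c$, (3.4) shows that $\gamma^s$ lies in $\mathcal M(M,(M'+M_c)/2,r/2)$. So does $u_n^s(0)$. After decreasing $c$ again, Propositions 3.2 and 6.4 apply to all $u_n^s$ on $[0,t-t_0]$ for large $n$. With $\sigma=(1-\theta)/d$, (7.1) gives
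$$W_2(u(t),\tilde u(t))\le C(t/t_0)^\sigma t_0^{1/d}=Ct^{(1-\theta)/d}t_0^{\theta/d}.$$

Letting $t_0\downarrow W^d$ proves (1.3). The case $W=0$ gives uniqueness for short times, and Lemma 2.1 propagates it.

### Behaviour as $t\to0$

Suppose $t\|u(t)\|_\infty$ is bounded near $0$. For $t_n\to0$ and any points $x_n$, consider
$$u_n(t,x)=t_nu(t_nt,\,x_n+t_n^{1/d}x).$$
Since $(\mu\otimes\mu)\{0<|x-y|<\varrho\}\to0$ as $\varrho\to0$, every vague limit of the data of $u_n$ has the form $A\delta_z$, with $A\le\operatorname{at}(\mu)$. By Lemma 2.2 and Proposition 4.1, $A<M_c$ and $u_n(1,0)\to U_A(-z)$ along a subsequence.

Taking $x_n$ to be a largest atom gives $\operatorname{at}(\mu)<M_c$ and the lower bound for the limit in A(i). Taking $x_n$ to be a maximum point of $u(t_n)$ gives the upper bound. The case $\mu=M\delta_0$ shows that (1.4) is optimal for every $\alpha$.

### Behaviour as $t\to\infty$

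Let $\alpha=0$ and $M<M_c$. In A(ii) we may take $M'=M$ and arbitrary $r$, so (1.3) holds for all $t$. Choosing $\tilde\mu=M\delta_0$ gives (1.5).

For general $\mu$, the data of $u_\lambda$ converge narrowly to $M\delta_0$ as $\lambda\to\infty$. By Lemma 2.2 and Proposition 4.1, $u_\lambda(1)\to U_M$ locally uniformly. Equality of masses gives convergence in $L^1$. The uniform Hölder bound then gives convergence in $L^\infty$. ∎

## 8. Proof of Theorem A(iv)

The scheme of [LM] has step $\tau$ and starts from $u^0=e^{\Delta/\ell}\mu$, where $\ell=\log(1/\tau)$. It chooses $u^k$ to minimise the free energy plus $W_2^2(\cdot,u^{k-1})/(2\tau)$.

Fix $T$ and consider $k\tau\le T$. Write $X\lesssim Y$ if $X\le C\ell^CY$ with $C$ independent of $k$ and of small $\tau$. We use the following facts from [LM].

* Let $T_k$ be the optimal map from $u^k$ to $u^{k-1}$. Then $(T_k-\mathrm{id})u^k=\tau(\nabla(u^k)^m-u^k\nabla v^k)$ [LM, Proposition 4.16].
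* We have $\sum_kW_2^2(u^k,u^{k-1})\lesssim\tau$, and $\|u^k\|_p\lesssim1$ for each finite $p$ [LM, Propositions 2.8, 2.12, 2.13 and Theorems 4.13, 4.15].

For the second fact, note that $L:=\|u^0\|_\infty\le C\ell^{d/2}$. When $d\ge3$, the constants in the cited estimates are polynomial in $L$. When $d=2$, they also involve the exponential of a multiple of the initial energy, and that energy is at most $C\log\ell$.

Let $\bar u$ be the solution with datum $u^0$. Put
$$w^k=u^k-\bar u(k\tau)=-\Delta\psi^k,\qquad y_k=\|\nabla\psi^k\|_2^2.$$
The $y_k$ are finite, because $w^k\in L^1\cap L^2$ has zero mean and finite first moment. Moreover $y_0=0$, and elliptic estimates give $\|\nabla\psi^k\|_{C^{1/2}}+\|\nabla\psi^k\|_4\lesssim1$.

**Consistency.** Taylor's formula along $T_k$ gives
$$\Big|\int(u^k-u^{k-1})\psi^k-\tau\langle\mathcal L(u^k),\psi^k\rangle\Big|\lesssim W_2^{3/2}(u^k,u^{k-1}).$$
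By Hölder's inequality, the sum of these errors is $\lesssim\tau^{1/2}$.

By (1.4), (2.1), (2.2) and scaling, $\|\bar u(t)-\bar u(k\tau)\|_\infty\lesssim k^{-\beta/2}$ for $(k-1)\tau\le t\le k\tau$. Interpolating with the mass bound gives
$$\|(\bar u\nabla\bar v)(t)-(\bar u\nabla\bar v)(k\tau)\|_{4/3}\lesssim k^{-\gamma},\qquad\gamma=\beta/8.$$
Therefore $|\langle\mathcal L(\bar u(t))-\mathcal L(\bar u(k\tau)),\psi^k\rangle|\lesssim k^{-\gamma}$. After integration in time, these errors sum to $\lesssim\tau^\gamma$.

**Stability.** In the last term of (2.4), use $u^k\le\bar u(k\tau)+|w^k|$ and
$$\int|w|\,|\nabla N_\alpha*w|\,|\nabla\psi|\le\int|w|^{m+1}+C\|\nabla\psi\|_\infty^{2/m}\|\nabla\psi\|_2^2.$$
The bound (6.6) holds for $\bar u$, with the same proof. Since $y_k-y_{k-1}\le2\int(w^k-w^{k-1})\psi^k$, we obtain
$$y_k-y_{k-1}\le C\tau\big(b(k\tau)+\|\nabla\psi^k\|_\infty^{2/m}\big)y_k+e_k,\qquad e_k\ge0,\quad\sum_ke_k\lesssim\tau^\gamma.$$
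For small $\tau$, the coefficient of $y_k$ on the right is at most $1/2$. Also $\sum_k\tau b(k\tau)\le C\log(2+LT)$.

We prove by induction that $y_k\le\tau^{\gamma/2}$ for small $\tau$. If this holds before step $k$, then $y_k\le4\tau^{\gamma/2}$. Interpolation between $L^2$ and $C^{1/2}$ gives $\|\nabla\psi^i\|_\infty\le1$ for all $i\le k$. The discrete Gronwall inequality then yields
$$y_k\le C(2+LT)^C\sum_ie_i\lesssim\tau^\gamma,$$
which closes the induction.

Thus $u^k-\bar u(k\tau)\to0$ in $\dot H^{-1}$, uniformly for $k\tau\le T$. By Lemma 2.2 and uniqueness, $\bar u\to u$ locally uniformly for $t>0$ as $\tau\to0$. Hence $u^{\lceil t/\tau\rceil}\to u(t)$ in distributions. The masses are equal, so the convergence is narrow. ∎
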